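\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Lattices without complemented disjoint sequences]{Banach lattices without complemented disjoint sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary $1<r<s<\infty$ we construct an $r$-convex and $s$-concave Banach function space on $[0,1]$ in which no infinite sequence of nonzero pairwise disjoint functions spans a complemented subspace. This answers in the negative the question, coming from the theory of disjointly homogeneous lattices, whether every reflexive Banach lattice contains a complemented positive disjoint sequence. Another choice of parameters gives a separable reflexive Banach lattice which has no infinite-dimensional complemented subspace with an unconditional basis. Both examples rest on slowly varying families of equivalent lattice norms on $L_p[0,1]$ such that every rank one projection is large with respect to some of these norms.
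\end{abstract}

\maketitle

Primary classification: 46B42

Secondary classification(s): 46E30, 46B03, 46B15, 46B70

\section{Introduction}

A sequence $\{x_n\}_{n=1}^\infty$ of nonzero pairwise disjoint elements of a Banach lattice $E$ is called {\it complemented} if its closed linear span is the range of a bounded projection in $E$. Such sequences are easy to find in the classical separable lattices. In an order continuous lattice any sequence of disjoint atoms is complemented. In a separable rearrangement invariant (r.i.) space the same is true of any sequence of characteristic functions of disjoint sets \cite[Theorem~2.a.4]{LT2}. A separable non-reflexive lattice has a complemented sublattice isomorphic to $c_0$ or $l_1$. Complemented disjoint sequences are important in the duality theory of disjointly homogeneous lattices, developed by Flores, Hern\'andez, Spinu, Tradacete and Troitsky \cite{FHSTT}, where the existence of one such sequence is a hypothesis in several theorems. That work led to the following problem, stated as open in the survey \cite[Section~4]{FHT}: {\it does every reflexive Banach lattice contain a complemented positive disjoint sequence?}

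The problem has also an isomorphic side. Every infinite-dimensional Banach lattice contains unconditional basic sequences, and one may ask whether, in the separable case, some of them must be complemented. The two questions are linked by a theorem of Casazza and Kalton \cite[Theorem~3.4]{CK}: in a nonatomic order continuous lattice, a complemented unconditional basic sequence which is lattice anti-Euclidean is equivalent to a complemented disjoint one. The negative results known to us concern only particular sequences. For instance, there are reflexive Orlicz spaces without complemented copies of any $l_p$ (Lindenstrauss and Tzafriri \cite[Section~4.c]{LT1}; for function spaces and $p\ne2$, Hern\'andez and Peirats \cite{HP}), and there are reflexive disjointly homogeneous lattices whose duals are not disjointly homogeneous \cite{FHSTT}, \cite{A19}. These spaces are atomic or r.i., so they have many complemented disjoint sequences.

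In this paper we answer both questions in the negative. For all $1<r<s<\infty$ there is an $r$-convex and $s$-concave, hence superreflexive, function space on $[0,1]$ without complemented disjoint sequences, positive or not (Theorem~\ref{th:main}). The restriction $r<s$ is necessary, since an $r$-convex and $r$-concave lattice is lattice isomorphic to an $L_r$-space. Up to isomorphism, the only infinite-dimensional complemented subspace of our space with an unconditional basis is $l_2$ (Theorem~\ref{th:l2}). Moreover, there is a separable reflexive function space in which no infinite-dimensional complemented subspace has an unconditional basis (Theorem~\ref{th:none}). Such a space can never be superreflexive (Remark~\ref{rem:sharp}).

Our construction resembles the interpolation approach of Astashkin \cite[Sections~4 and~5]{A15}. There a function space is built from a sequence of norms (the values of a $K$-functional) and a parameter sequence lattice, which may be of Orlicz type. Disjoint sequences are governed by blocks of the parameter lattice, while the size of the space can be prescribed independently. Our spaces share the first feature, which controls all disjoint sequences at once, and we use the second one to remove $l_2$. Diagonal constructions of this kind go back to \cite{DFJP}. The main difference is the parameter. Here it is a modular whose level sets are balls of {\it different} lattice norms, so the norm in which a function is measured depends on the size of that function. A bounded projection onto the span of a disjoint sequence would then produce a rank one projection which is bounded with respect to many of these norms simultaneously. In Section~3 we construct norms for which this is impossible (Theorem~\ref{th:norms}). The space itself is defined in Section~4, and its complemented unconditional sequences are studied in Section~5.

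\section{Preliminaries}

\subsection{Banach function spaces}
All spaces are real; for the general theory we refer to \cite{AB, BS, LT2}. The cubes $[0,1]^n$ carry the Lebesgue measure, and $\|\cdot\|_p$ is the norm of $L_p$. Since these measure spaces are isomorphic, a function space on a cube may be regarded as a space on $[0,1]$. A {\it Banach function space} is a Banach space $X$ of measurable functions such that $L_\infty\subset X\subset L_1$ and the conditions $|x|\le|y|$, $y\in X$ imply $x\in X$, $\|x\|\le\|y\|$. Completeness is automatic if the unit ball is closed under increasing limits of nonnegative functions (the Fatou property). We write $\langle x,g\rangle=\int xg$. If $X$ is order continuous, then it is separable and $X^*$ is the K\"othe dual $X'$. Reflexive lattices are order continuous. By Lozanovskii's theorem \cite[Theorem~4.71]{AB}, a Banach lattice is reflexive if and only if none of its disjoint sequences is equivalent to the unit vector basis of $c_0$ or $l_1$.

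A lattice norm is {\it $r$-convex}, respectively {\it $s$-concave}, with constant $M$ if
$$
\Big\|\Big(\sum|x_i|^r\Big)^{1/r}\Big\|\le M\Big(\sum\|x_i\|^r\Big)^{1/r},\quad\mbox{resp.}\quad
\Big(\sum\|x_i\|^s\Big)^{1/s}\le M\Big\|\Big(\sum|x_i|^s\Big)^{1/s}\Big\|,
$$
for all finite families $\{x_i\}$. These properties persist, with the same constant, when $r\ge1$ decreases or $s$ increases \cite[Proposition~1.d.5]{LT2}. A lattice having both of them with $1<r\le s<\infty$ is superreflexive \cite[Theorem~1.f.1]{LT2}. We use the same terms for monotone positively homogeneous functionals and arbitrary positive exponents. Convexity and concavity with constant $1$ are preserved when such functionals are applied successively in different variables, as in a mixed norm.

\subsection{Complemented sequences}
Let $X$ be a reflexive Banach function space and let $\{x_n\}$ be a normalized unconditional basic sequence in $X$ whose closed span $[x_n]$ is complemented. A projection onto $[x_n]$ has the form
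\begin{equation}\label{eq:P}
Px=\sum_{n=1}^\infty\langle x,g_n\rangle x_n,\qquad g_n\in X',\quad\langle x_k,g_n\rangle=\delta_{kn}.
\end{equation}
Then $\{g_n\}$ is a seminormalized complemented unconditional basic sequence in $X'$. Subsequences of $\{x_n\}$ are complemented, and so are its sufficiently small perturbations \cite[Proposition~1.a.9]{LT1}. We also need the Kadec--Pe{\l}czy\'nski disjointification (see \cite[Theorem~4.1]{FJT} or the proof of \cite[Proposition~1.c.8]{LT2}): if a sequence $\{y_n\}$ is bounded in an order continuous Banach function space and $\|y_n\|_1\to0$, then $\|y_{n_k}-z_k\|\to0$ for some subsequence and some pairwise disjoint functions $z_k$.

The next lemma is essentially known (cf.\ \cite[Section~4]{FHT}).

\begin{lemma}\label{l:diag}
Let $X$ be a reflexive Banach function space.

{\rm (a)} If the functions $x_n$ in \eqref{eq:P} are pairwise disjoint, then
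$$
\Big\|\sum_{n\in\Gamma}\langle y\chi_{\supp x_n},g_n\rangle x_n\Big\|\le\|P\|\,\|y\|
$$
for every $y\in X$ and every finite set $\Gamma\subset\N$.

{\rm (b)} If $X'$ contains a complemented disjoint sequence, then so does $X$.
\end{lemma}

\begin{proof}
(a) For a choice of signs $\theta=(\theta_n)_{n\in\Gamma}$ let $M_\theta$ be the multiplication by $\sum_{n\in\Gamma}\theta_n\chi_{\supp x_n}$. The sum in question is the average of $M_\theta PM_\theta y$ over all $\theta$.

(b) Let $g\mapsto\sum\langle f_n,g\rangle g_n$, $f_n\in X$, be a projection onto the span of a disjoint sequence $\{g_n\}\subset X'$. The functions $z_n=f_n\chi_{\supp g_n}$ are pairwise disjoint and $\langle z_k,g_n\rangle=\delta_{kn}$. By (a), applied to $X'$, and by duality, the operators $x\mapsto\sum_{n\le N}\langle x,g_n\rangle z_n$ are uniformly bounded in $X$. As $X$ does not contain $c_0$, they converge pointwise to a projection onto $[z_n]$.
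\end{proof}

\section{Lattice renormings of $L_p$ and rank one projections}

The following theorem provides norms with this property: given a function, one can make most of its norms small by deleting suitable sets, and each point is deleted only rarely.

\begin{theor}\label{th:norms}
Let $1<r<p_1\le p<s<\infty$ and $1<\gamma\le\sqrt2$. There are positive numbers $\eps_L\to0$ $(L\to\infty)$ such that for every $n\in\N$ and $\nu\in[p_1,p]$ the space $L_\nu[0,1]$ admits lattice norms $N_j$, $j\in\Z$, satisfying the conditions:

{\rm (a)} $N_j$ is $r$-convex and $s$-concave with constant $1$, and $2^{-n}\|x\|_\nu\le N_j(x)\le2^n\|x\|_\nu$;

{\rm (b)} $\gamma^{-1}N_j\le N_{j+1}\le\gamma N_j$;

{\rm (c)} for every $x\in L_\nu$ and every integer $1\le L\le n$ there are measurable sets $E_j\subset[0,1]$, $j\in\Z$, such that
$$
N_j(x\chi_{[0,1]\setminus E_j})\le\eps_LN_j(x)\;\;(j\in\Z)\qquad\mbox{and}\qquad\sum_{j\in J}\chi_{E_j}\le\eps_L8^L\;\;\mbox{a.e.}
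$$
whenever $J$ consists of $8^L$ consecutive integers.
\end{theor}

The proof requires three lemmas. We perturb the $L_\nu$-norm by means of a functional defined on probability densities. The correspondence between lattice norms and such functionals is familiar from the work of Kalton \cite{Kal92} and of Odell and Schlumprecht \cite{OS}, and complex powers were used to twist $l_2$ in \cite{Kal95}; no results of these papers are needed.

Let $\D$ be the set of all $u\in L_1[0,1]$ with $u\ge0$ and $\int u=1$, and let
$$
h(u,v):=\|\sqrt u-\sqrt v\|_2,\qquad u,v\in\D,
$$
be the Hellinger distance. Clearly, $h(u,v)\le\sqrt2$ and $\|u-v\|_1\le2h(u,v)$. First we find a bounded smooth map on $\D$ whose derivative is nowhere small. The scalar product in $\R^4$ is denoted by a dot.

\begin{lemma}\label{l:R}
There are a map $R:\D\to\R^4$, functions $\varphi_u:[0,1]\to\R^4$ $(u\in\D)$ and constants $B\ge1$, $c>0$ such that for all $u,v\in\D$

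{\rm (i)} $|R(u)|\le B$, $|\varphi_u|\le B$ and $\int\varphi_uu=0$;

{\rm (ii)} $\big|R(v)-R(u)-\int\varphi_u(v-u)\big|\le Bh(u,v)^2$;

{\rm (iii)} $\int|\varphi_u|^2u\ge c$.
\end{lemma}

\begin{proof}
We identify $\R^4$ with $\mathbb C^2$. Let $\ii$ be the imaginary unit, $\xi^\ii=e^{\ii\ln\xi}$ for $\xi>0$, $0^\ii=1$, and $\xi^{1+\ii}=\xi\cdot\xi^\ii$. With $U(t)=\int_0^tu$, define
$$
R(u)=(R_1(u),R_2(u)):=\Big(\int_0^1u^{1+\ii},\ \int_0^1u^{1+\ii}U\Big),
$$
$$
\psi_1:=(1+\ii)u^\ii,\qquad\psi_2(t):=(1+\ii)u(t)^\ii U(t)+\int_t^1u^{1+\ii},
$$
and $\varphi_u=(\varphi_1,\varphi_2)$, where $\varphi_k:=\psi_k-\int\psi_ku$. Property (i) is obvious.

There is an absolute constant $K$ such that
\begin{equation}\label{eq:scalar}
|\zeta^{1+\ii}-\xi^{1+\ii}-(1+\ii)\xi^\ii(\zeta-\xi)|\le K(\sqrt\zeta-\sqrt\xi)^2,\qquad\xi,\zeta\ge0.
\end{equation}
This is clear for $\xi=0$. Otherwise, dividing by $\xi^{1+\ii}$, we may take $\xi=1$; then the left-hand side is $O((\zeta-1)^2)$ near $1$ and $O(\zeta)$ at infinity. Since $\int(v-u)=0$, it suffices to check (ii) with $\psi_k$ in place of $\varphi_k$. For $R_1$ it follows at once from \eqref{eq:scalar}. Next, if $V(t)=\int_0^tv$, then
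$$
R_2(v)-R_2(u)=\int(v^{1+\ii}-u^{1+\ii})U+\int u^{1+\ii}(V-U)+\int(v^{1+\ii}-u^{1+\ii})(V-U).
$$
By \eqref{eq:scalar} and Fubini's theorem, the sum of the first two integrals differs from $\int\psi_2(v-u)$ by at most $Kh(u,v)^2$. The function $\xi^{1+\ii}$ is $\sqrt2$-Lipschitz, so the modulus of the third one is at most $\sqrt2\|u-v\|_1^2\le4\sqrt2h(u,v)^2$. This proves (ii).

To prove (iii), let $\|\cdot\|$ be the norm of $L_2(u\,dt)$, $z:=\int u^{1+\ii}$ and $\sigma:=\|u^\ii-z\|$. Then $\sigma^2=1-|z|^2$ and $\|\varphi_1\|=\sqrt2\sigma$. Moreover,
$$
\psi_2(t)-z(1+\ii U(t))=(1+\ii)(u(t)^\ii-z)U(t)+\int_t^1(u^\ii-z)u,
$$
and the norm of this function is at most $3\sigma$. With respect to the measure $u\,dt$ the function $U$ is uniformly distributed on $[0,1]$. Since subtracting the mean is a contraction in $L_2(u\,dt)$, we get
$$
\|\varphi_2\|\ge|z|\,\|U-1/2\|-3\sigma=|z|/\sqrt{12}-3\sigma.
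$$
If $\sigma\le1/20$, this exceeds $1/10$. Thus, (iii) holds with $c=1/200$.
\end{proof}

Let $\A=\{\pm e_1,\dots,\pm e_4\}$, where $e_k$ are the unit vectors of $\R^4$. For $\eta>0$, $a\in\A$ and $0\le f\in L_1[0,1]$ we put
$$
G_a(f):=\|f\|_1\exp\big(\eta\,a\cdot R(f/\|f\|_1)\big),\qquad G_a(0):=0.
$$
This functional is positively homogeneous, and
\begin{equation}\label{eq:G}
e^{-\eta B}\|f\|_1\le G_a(f)\le e^{\eta B}\|f\|_1.
\end{equation}

\begin{lemma}\label{l:convex}
Let $0<\alpha<1<\beta<\infty$. If $\eta$ is small enough, then every $G_a$ is monotone, $\alpha$-convex and $\beta$-concave with constant $1$.
\end{lemma}

\begin{proof}
Assume that $\eta B\le1/2$. Fix $a\in\A$ and $u,v\in\D$, and write $h=h(u,v)$, $g=\eta\,a\cdot\varphi_u$, $\Delta=\eta\,a\cdot(R(v)-R(u))$. By Lemma~\ref{l:R}, $|\Delta|\le\min(1,4\eta Bh)$ and $|\Delta-\int g(v-u)|\le\eta Bh^2$. Hence, with $K$ depending only on $\beta$ and $B$,
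\begin{equation}\label{eq:exp}
\Big|e^{\theta\Delta}-1-\theta\int g(v-u)\Big|\le K\eta h^2,\qquad\theta\in\{\alpha,\beta\}.
\end{equation}
Further, there is $\kappa=\kappa(\alpha,\beta)\in(0,\alpha]$ such that
\begin{align*}
\zeta^\alpha\xi^{1-\alpha}&\le\xi+\alpha(\zeta-\xi)-\kappa(\sqrt\zeta-\sqrt\xi)^2\qquad(\zeta,\xi\ge0),\\
\zeta^\beta\xi^{1-\beta}&\ge\xi+\beta(\zeta-\xi)+\kappa(\sqrt\zeta-\sqrt\xi)^2\qquad(\zeta\ge0,\ \xi>0).
\end{align*}
Indeed, it is enough to consider $\xi=1$. For $\kappa=0$ and $\zeta\ne1$ both inequalities are strict, and the ratio $|\zeta^\theta-1-\theta(\zeta-1)|/(\sqrt\zeta-1)^2$ has a positive or infinite limit as $\zeta\to1$ and as $\zeta\to\infty$.

Put $\zeta=v(t)$, $\xi=u(t)$, multiply by $1+g(t)\ge1/2$ and integrate. If $K\eta\le\kappa/2$, then from \eqref{eq:exp} and the equality $\int gu=0$ we obtain
$$
\int v^\alpha u^{1-\alpha}(1+g)\le e^{\alpha\Delta},\qquad\int_{\supp u}v^\beta u^{1-\beta}(1+g)\ge e^{\beta\Delta},
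$$
the latter provided that $\supp v\subset\supp u$. Let $W_\theta:=G_a(u)^\theta u^{1-\theta}(1+g)$ on $\supp u$ and $W_\theta:=0$ elsewhere. These weights are nonnegative, and by homogeneity
$$
\int f^\alpha W_\alpha\le G_a(f)^\alpha\;\;(f\ge0),\qquad\int f^\beta W_\beta\ge G_a(f)^\beta\;\;(f\ge0,\ \supp f\subset\supp u),
$$
with equalities when $f$ is a multiple of $u$. If $0\ne f\le f'$, choose $u$ proportional to $f$; then $G_a(f)^\alpha=\int f^\alpha W_\alpha\le G_a(f')^\alpha$. If $f=(\sum f_i^\theta)^{1/\theta}$, the same choice gives $G_a(f)^\theta=\sum\int f_i^\theta W_\theta$, whence the convexity $(\theta=\alpha)$ and the concavity $(\theta=\beta)$.
\end{proof}

From now on $\alpha=r/p_1$, $\beta=s/p$, and $\eta>0$ is fixed so that Lemma~\ref{l:convex} applies and $e^{2\eta B}\le\gamma$.

\begin{lemma}\label{l:mult}
There is $\delta>0$ such that to every $0\le f\in L_1[0,1]$ one can assign functions $b_a[f]$, $a\in\A$, with
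$$
|b_a[f]|\le1,\qquad G_a(e^{b_a[f]}f)=G_a(f),\qquad\frac18\sum_{a\in\A}b_a[f](t)\ge\delta\;\;(0\le t\le1).
$$
If $f$ depends on additional variables and is jointly measurable, then so is $b_a[f]$.
\end{lemma}

\begin{proof}
Put $b_a[0]=1$. For $f\ne0$ let $u=f/\|f\|_1$, $g_a=a\cdot\varphi_u$ and $v_a=(1-\tau g_a)u$, where $0<\tau\le1/(2B)$. Then $v_a\in\D$ and $h(u,v_a)\le\tau B$. Define
$$
b_a[f]:=\ln(1-\tau g_a)+\eta\,a\cdot(R(u)-R(v_a)).
$$
Since $e^{b_a[f]}f=\|f\|_1\exp\big(\eta\,a\cdot(R(u)-R(v_a))\big)v_a$, we have $G_a(e^{b_a[f]}f)=G_a(f)$. By Lemma~\ref{l:R}, $b_a[f]=O(\tau)$ uniformly in $f$ and $t$, and
$$
b_a[f]\ge-\tau g_a-\tau^2B^2+\eta\tau\int g_a^2u-\eta\tau^2B^3.
$$
As $\sum_ag_a=0$ and $\sum_ag_a^2=2|\varphi_u|^2$, it follows that
$$
\sum_{a\in\A}b_a[f]\ge2\eta c\tau-8\tau^2(B^2+\eta B^3).
$$
It remains to fix a sufficiently small $\tau$, independent of $f$, and to set $\delta=\eta c\tau/8$. The measurability follows from the explicit formulas and Fubini's theorem.
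\end{proof}

\begin{proof}[Proof of Theorem \ref{th:norms}]
We define the norms on $L_\nu([0,1]^n)$. For a word $\ba=(a_1,\dots,a_n)\in\A^n$ and $0\le f\in L_1([0,1]^n)$ put
$$
f_n:=f,\qquad f_{k-1}(t_1,\dots,t_{k-1}):=G_{a_k}\big(f_k(t_1,\dots,t_{k-1},\cdot)\big),\quad k=n,\dots,1,
$$
and $G_\ba(f):=f_0$. Observe that $f_k$ depends only on the letters $a_{k+1},\dots,a_n$. By \eqref{eq:G} and Lemma~\ref{l:convex}, the functions $f_k$ are integrable, $2^{-n}\|f\|_1\le G_\ba(f)\le2^n\|f\|_1$, and $G_\ba$ is monotone, $\alpha$-convex and $\beta$-concave with constant $1$. If two words $\ba$, $\ba'$ differ in at most one letter, then $G_{\ba'}\le e^{2\eta B}G_\ba\le\gamma G_\ba$.

We run through the words by the classical modular Gray code. Identify $\A$ with $\Z/8\Z$ in any way and, for $j\in\Z$, let $\ba(j)$ have the letters
$$
a_k(j):=\lfloor j/8^{k-1}\rfloor-\lfloor j/8^k\rfloor\pmod8,\qquad1\le k\le n.
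$$
If $a_k(j+1)\ne a_k(j)$, then $j+1$ is divisible by $8^{k-1}$ but not by $8^k$. So $\ba(j)$ and $\ba(j+1)$ differ in at most one letter. Call the sets $\{j:\lfloor j/8^L\rfloor=l\}$, $l\in\Z$, {\it $L$-blocks}. On an $L$-block the letters $a_{L+1},\dots,a_n$ are constant, while $(a_1,\dots,a_L)$ takes each value in $\A^L$ exactly once. Indeed, $l$ and $a_L,\dots,a_1$ determine successively the last $L$ octal digits of $j$.

Now set
$$
N_j(x):=G_{\ba(j)}(|x|^\nu)^{1/\nu}.
$$
This functional is monotone, $\alpha\nu$-convex and $\beta\nu$-concave with constant $1$. Since $\alpha\nu\ge r>1$, it is the $\alpha\nu$-convexification of a lattice norm and hence is a norm itself. As $\beta\nu\le s$, we obtain (a) and (b).

To prove (c), put $f=|x|^\nu$ and fix an $L$-block, and thereby the letters $a_{L+1},\dots,a_n$. For $j$ in this block and $\ba=\ba(j)$ define
$$
b_k(t):=b_{a_k}\big[f_k(t_1,\dots,t_{k-1},\cdot)\big](t_k)\;\;(1\le k\le L),\qquad b:=b_1+\dots+b_L.
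$$
The function $b_k$ depends only on $t_1,\dots,t_k$. Therefore, homogeneity and Lemma~\ref{l:mult} give, by downward induction,
$$
(e^bf)_k=e^{b_1+\dots+b_k}f_k,\qquad k=L,L-1,\dots,0.
$$
In particular, $G_\ba(e^bf)=G_\ba(f)$. Let $E_j:=\{t:b(t)<\delta L/2\}$. Outside $E_j$ we have $f\le e^{-\delta L/2}e^bf$, and so
$$
N_j(x\chi_{[0,1]^n\setminus E_j})\le e^{-\delta L/(2p)}N_j(x).
$$

Next, fix a point $t$ (outside a null set) and choose $j$ in the block uniformly at random. Then $a_1,\dots,a_L$ are independent and uniformly distributed on $\A$. The random variable $b_k(t)$ is a function of $a_k,\dots,a_L$. Since $f_k$ does not depend on $a_k$, Lemma~\ref{l:mult} yields
$$
\E\big(b_k(t)\mid a_{k+1},\dots,a_L\big)\ge\delta.
$$
The differences $b_k(t)-\E(b_k(t)\mid a_{k+1},\dots,a_L)$, $1\le k\le L$, are pairwise orthogonal, and their second moments do not exceed $1$. By Chebyshev's inequality, the probability that $t\in E_j$ is at most $4/(\delta^2L)$. Finally, a set of $8^L$ consecutive integers meets at most two $L$-blocks. Thus, (c) holds with
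$\eps_L:=\max\big(e^{-\delta L/(2p)},\,8/(\delta^2L)\big)$.
\end{proof}

The way in which condition (c) acts on projections is seen from the following consequence.

\begin{cor}\label{c:rank}
For every $1<p<\infty$ and $K>0$ there are finitely many equivalent lattice norms on $L_p[0,1]$ such that each rank one projection has norm greater than $K$ with respect to one of them.
\end{cor}

\begin{proof}
Take $\nu=p$, $n=L$ and the norms $N_1,\dots,N_{8^L}$. Let $Py=\langle y,g\rangle x$, where $\langle x,g\rangle=1$. By (c), we have $\int_{E_j}|xg|\le\eps_L\int|xg|$ for some $1\le j\le8^L$. If $y=|x|\chi_{[0,1]\setminus E_j}\sign g$, then $\langle y,g\rangle\ge1-\eps_L$ and $N_j(y)\le\eps_LN_j(x)$. So the norm of $P$ with respect to $N_j$ is at least $(1-\eps_L)/\eps_L$.
\end{proof}

\section{Superreflexive spaces without complemented disjoint sequences}

\begin{theor}\label{th:main}
For every $1<r<s<\infty$ there exists a separable $r$-convex and $s$-concave Banach function space on $[0,1]$ in which no sequence of nonzero pairwise disjoint functions is complemented.
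\end{theor}

We carry out the construction with a free parameter $(q_m)$, which will be needed in Section~5. Fix numbers $r<p_1<p_2<\dots<p<s$ and $\gamma\in(1,\sqrt2]$ such that
\begin{equation}\label{eq:gamma}
(2\gamma)^r<2^p<(2/\gamma)^s.
\end{equation}
Let $N_{m,j}$, $j\in\Z$, be the norms of Theorem~\ref{th:norms} for $n=m$ and $\nu=p_m$; the numbers $\eps_L$ do not depend on $m$. Let $q_1<q_2<\dots$ be finite exponents with $q_m\ge p_m$. For a measurable function $x$ on the square $Q=[0,1]^2$ put
$$
S_mx(t):=\|x(\cdot,t)\|_{q_m},\qquad T_mx(t):=\|x(t,\cdot)\|_{q_m},
$$
$$
[x]_m:=\big(\|S_mx\|_{p_m}^p+\|T_mx\|_{p_m}^p\big)^{1/p}.
$$
The space $Z_m=\{x:[x]_m<\infty\}$ is an order continuous Banach function space, and $\|x\|_1\le[x]_m\le2\|x\|_\infty$. If $\kappa_m:=\min(p_{m+1}/p_m,q_{m+1}/q_m)$, then $\kappa_m>1$, and the inequality $|x|\chi_{\{|x|>H\}}\le H^{1-\kappa_m}|x|^{\kappa_m}$ gives
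\begin{equation}\label{eq:trunc}
[x\chi_{\{|x|>H\}}]_m\le2H^{1-\kappa_m}[x]_{m+1}^{\kappa_m},\qquad H>0.
\end{equation}
Hence, we can define inductively weights $w_m$ and heights $1=H_{-1}=H_0\le H_1\le\dots$ so that for all $m\in\N$ we have $w_m=4^{-m}/H_{m-2}$ and
\begin{equation}\label{eq:H}
w_m[x\chi_{\{|x|>H_m\}}]_m\le4^{-m}\quad\mbox{whenever}\quad w_{m+1}[x]_{m+1}\le2^{m+2}.
\end{equation}
The choice of $H_m$ involves only $q_1,\dots,q_{m+1}$, and so $w_m$ depends only on $q_1,\dots,q_{m-1}$. In other words, {\it $q_m$ may be selected after $w_m$}.

Next, we introduce on $Z_m$ the lattice norms
$$
\|x\|_{m,j}:=w_m\big(N_{m,j}(S_mx)^p+N_{m,j}(T_mx)^p\big)^{1/p},\qquad j\in\Z.
$$
They are $r$-convex with constant $1$, and also $s$-concave with constant $1$ if $q_m\le s$. By Theorem~\ref{th:norms},
\begin{equation}\label{eq:equiv}
2^{-m}w_m[x]_m\le\|x\|_{m,j}\le2^mw_m[x]_m
\end{equation}
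and, for $x\ne0$,
\begin{equation}\label{eq:ratio}
\sqrt2\le\frac2\gamma\le\frac{2^{j+1}\|x\|_{m,j+1}}{2^j\|x\|_{m,j}}\le2\gamma<4.
\end{equation}
Thus, every nonzero $x\in Z_m$ has a well-defined {\it level}
$$
j_m(x):=\min\{j\in\Z:\,2^j\|x\|_{m,j}>1\}.
$$
For $x\in Z_m$ set
$$
\Phi_m(x):=\sum_{j\in\Z}2^{-pj}\big((2^j\|x\|_{m,j})^r-1\big)_+,\qquad
\Psi_m(x):=\sum_{j\in\Z}2^{-pj}\min\big(1,(2^j\|x\|_{m,j})^s\big),
$$
and let $\Phi_m(x)=\infty$ for $x\notin Z_m$. The functional $\Phi_m$ is convex and increases with $|x|$. Part (iv) of the next lemma shows that it essentially measures $x$ in the single norm with index $j_m(x)$.

\begin{lemma}\label{l:modular}
There is $C\ge1$, depending only on $r,p,s,\gamma$, such that for all $m\in\N$ and $x,y\in Z_m$

{\rm (i)} $C^{-1}\Psi_m(x)\le\Phi_m(x)\le C\Psi_m(x)$;

{\rm (ii)} $C^{-1}\lambda^s\Phi_m(x)\le\Phi_m(\lambda x)\le\lambda^r\Phi_m(x)$ for $0<\lambda\le1$;

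{\rm (iii)} $\Phi_m(x)\le C(2^mw_m[x]_m)^p$;

{\rm (iv)} if $x\ne0$, $0<\eps\le1/4$ and $\|y\|_{m,j}\le\eps\|x\|_{m,j}$ for $j=j_m(x)$, then $\Phi_m(y)\le C\eps^r\Phi_m(x)$.
\end{lemma}

\begin{proof}
Let $x\ne0$, $l=j_m(x)$ and $\xi_j=2^j\|x\|_{m,j}$, so that $\xi_{l-1}\le1<\xi_l$. By \eqref{eq:ratio},
$$
2^{-p(l+1)}(2^{r/2}-1)\le\Phi_m(x)\le\sum_{j\ge l}2^{-pj}(2\gamma)^{r(j-l+1)},
$$
$$
2^{-pl}\le\Psi_m(x)\le\sum_{j\ge l}2^{-pj}+\sum_{j<l}2^{-pj}(2/\gamma)^{s(j-l+1)}.
$$
In view of \eqref{eq:gamma}, this means that
\begin{equation}\label{eq:level}
\Phi_m(x)\asymp2^{-pj_m(x)}\asymp\Psi_m(x),
\end{equation}
with constants depending only on $r,p,s,\gamma$. We get (i). The right-hand inequality in (ii) holds termwise, and the left-hand one follows from (i) and the estimate $\Psi_m(\lambda x)\ge\lambda^s\Psi_m(x)$. Since $2^{-l}<\|x\|_{m,l}$, (iii) is a consequence of \eqref{eq:level} and \eqref{eq:equiv}. In (iv) we may assume that $y\ne0$. Then $2^l\|y/(4\eps)\|_{m,l}\le\xi_l/4\le1$, i.e., $j_m(y/(4\eps))>l$. By \eqref{eq:level}, $\Phi_m(y/(4\eps))$ is at most a constant multiple of $\Phi_m(x)$, and it remains to apply (ii) with $\lambda=4\eps$.
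\end{proof}

We keep this meaning of $C$ to the end of the section. For $I\subset\N$ put $\Phi_I:=\sum_{m\in I}\Phi_m$ and $\Phi:=\Phi_\N$. Our space is
$$
X=X(q_m):=\{x:\,\Phi(x)<\infty\},\qquad\|x\|:=\inf\{\lambda>0:\,\Phi(x/\lambda)\le1\}.
$$
By convexity and Lemma~\ref{l:modular}(ii), $X$ is a linear space. If $\Phi(x)\le1$, then the term with $j=0$ shows that $\|x\|_{m,0}\le2$. Hence, by \eqref{eq:equiv},
\begin{equation}\label{eq:embed}
w_m[x]_m\le2^{m+1}\|x\|,\qquad m\in\N,
\end{equation}
and $\|\cdot\|$ is a lattice norm. For $0\ne x\in X$ the function $\lambda\mapsto\Phi(\lambda x)$ is finite and convex, hence continuous, and so $\Phi(x/\|x\|)=1$. Now Lemma~\ref{l:modular}(ii) implies that
\begin{equation}\label{eq:normmod}
C^{-1}\min(1,\|x\|^s)\le\Phi(x)\le\max(\|x\|^r,C\|x\|^s),\qquad x\in X.
\end{equation}

The following gliding hump lemma plays the role of the reduction to blocks in \cite{A15}.

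\begin{lemma}\label{l:blocks}
Every normalized disjoint sequence in $X$ has a subsequence $\{x_n\}$ for which there is a partition of $\N$ into successive finite intervals $I_1,I_2,\dots$ with the following properties:

{\rm (i)} $\Phi_{I_n}(x_n)\ge1/2$ for all $n$;

{\rm (ii)} if $\Gamma\subset\N$ is finite, $|y_n|\le|x_n|$ and $y=\sum_{n\in\Gamma}y_n$, then $\Phi(y)\ge\sum_{n\in\Gamma}\Phi_{I_n}(y_n)$; if the latter sum does not exceed $1$, then $\|y\|\le2$.
\end{lemma}

\begin{proof}
Let $\{z_k\}$ be normalized and disjoint. For fixed $m$ and $H$ we have
$$
[z_k]_m\le[z_k\chi_{\{|z_k|>H\}}]_m+H[\chi_{\supp z_k}]_m.
$$
The last term tends to zero as $k\to\infty$. The preceding one is small for large $H$, uniformly in $k$, by \eqref{eq:trunc} and \eqref{eq:embed}. Thus, $[z_k]_m\to0$ for each $m$. Using Lemma~\ref{l:modular}(iii) for the indices $m$ preceding $I_n$, and the convergence of the series $\Phi(2^nx_n)$ for those following it, we choose inductively a subsequence $\{x_n\}$ and intervals $I_n$ so that
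$$
\sum_{m\notin I_n}\Phi_m(2^nx_n)\le1,\qquad n\in\N.
$$
Then $\sum_{m\notin I_n}\Phi_m(x_n)\le2^{-n}$, which gives (i), because $\Phi(x_n)=1$.

The first claim in (ii) holds since $|y|\ge|y_n|$ for $n\in\Gamma$. Put $y_n=0$ for $n\notin\Gamma$. If $m\in I_k$, then by convexity
$$
\Phi_m(y/2)\le\frac12\Phi_m(y_k)+\sum_{n\ne k}2^{-n-1}\Phi_m(2^ny_n).
$$
Summing over $m$, we obtain $\Phi(y/2)\le\frac12\sum_k\Phi_{I_k}(y_k)+\frac12$, and the second claim follows.
\end{proof}

\begin{prop}\label{p:X}
$X$ is a separable reflexive $r$-convex Banach function space. If $q_m\le s$ for all $m$, then it is $s$-concave.
\end{prop}

\begin{proof}
Since $w_m\le4^{-m}$, Lemma~\ref{l:modular}(iii) and \eqref{eq:embed} show that $L_\infty\subset X\subset L_1$. Let $0\le x_n\uparrow x$. For each $m$ either $[x-x_n]_m\to0$, or $x\notin Z_m$ and $[x_n]_m\to\infty$. In both cases $\Phi_m(x_n)\uparrow\Phi_m(x)$. So $X$ has the Fatou property and is complete. If $x\in X$ and $x\ge x_n\downarrow0$, then $\Phi_m(x_n)\to0$ for each $m$, and $\Phi(x_n)\to0$ by dominated convergence. By \eqref{eq:normmod}, $X$ is order continuous and therefore separable.

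Let $\{x_n\}$ be as in Lemma~\ref{l:blocks}. Taking $y_n=N^{-1/r}x_n$ we see that $\|x_1+\dots+x_N\|\le2N^{1/r}$. On the other hand, $\Phi(x_1+\dots+x_N)\ge N/2$, so these norms tend to infinity. Thus, no disjoint sequence is equivalent to the unit vector basis of $l_1$ or $c_0$, and $X$ is reflexive.

The functionals $f\mapsto\|\,|f|^{1/r}\|_{m,j}^r$ are convex. Hence, the set $\{f:\Phi(|f|^{1/r})\le1\}$ is convex, which means that $X$ is $r$-convex with constant $1$. Finally, let $q_m\le s$ for all $m$, and let $x=(\sum|x_i|^s)^{1/s}$, where $x_i\ne0$ and $\sum\|x_i\|^s=1$. The $s$-concavity of the norms $\|\cdot\|_{m,j}$ and the concavity of the function $\min(1,t)$ give
$$
\Psi_m(x)\ge\sum_i\|x_i\|^s\,\Psi_m(x_i/\|x_i\|).
$$
By Lemma~\ref{l:modular}(i), $\Phi(x)\ge C^{-2}$. According to \eqref{eq:normmod}, $\|x\|$ is bounded below by a positive constant, so $X$ is $s$-concave.
\end{proof}

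We now transfer condition (c) of Theorem~\ref{th:norms} to the modular. One set has to serve all indices $m$ simultaneously. This is possible because, up to a small error, $\Phi_m$ feels only the values of a function lying between $H_{m-2}$ and $H_m$.

\begin{prop}\label{p:key}
For every $\eps>0$ there are $m_0\in\N$ and $c_0>0$ with the following property. Suppose that $\|x\|\le1$, $I$ is a finite set of integers $m\ge m_0$, $\Phi_I(x)\ge1/2$, and $u$ is a probability density on $Q$. Then there exist $\lambda\in(0,1)$ and a measurable set $A\subset Q$ such that
$$
\int_Au\ge\frac12,\qquad c_0\le\Phi_I(\lambda x)\le1\qquad\mbox{and}\qquad\Phi_I(\lambda x\chi_A)\le\eps\,\Phi_I(\lambda x).
$$
\end{prop}

\begin{proof}
Choose $L$ so that $\eps_L\le1/32$ and $C(2\eps_L)^r\le\eps/2$. Put $M:=8^L$ and $c_0:=4^{-sM}/(2C)$, and take $m_0\ge L$ with
\begin{equation}\label{eq:m0}
C\sum_{m\ge m_0}(3\cdot2^{-m})^p\le\eps c_0/2.
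\end{equation}
The number $\lambda$ will be one of $4^{-i}$, $1\le i\le M$. For each of them $c_0\le\Phi_I(\lambda x)\le1$, by Lemma~\ref{l:modular}(ii).

Let $\Omega_m:=\{H_{m-2}<|x|\le H_m\}$. Every point belongs to at most two of these sets. From \eqref{eq:embed}, \eqref{eq:H} and the definition of $w_m$ it follows that $w_m[x\chi_{Q\setminus\Omega_m}]_m\le2w_mH_{m-2}+4^{-m}=3\cdot4^{-m}$. Thus, by Lemma~\ref{l:modular}(iii),
\begin{equation}\label{eq:off}
\Phi_m(x\chi_{Q\setminus\Omega_m})\le C(3\cdot2^{-m})^p.
\end{equation}

Fix $m\in I$ and apply Theorem~\ref{th:norms}(c) to the functions $S_mx$ and $T_mx$. Denote the resulting sets by $E_j'$ and $E_j''$, and put
$$
E_{m,j}:=([0,1]\times E_j')\cup(E_j''\times[0,1]).
$$
If $y=x\chi_{Q\setminus E_{m,j}}$, then $S_my\le\chi_{[0,1]\setminus E_j'}S_mx$ and $T_my\le\chi_{[0,1]\setminus E_j''}T_mx$. Therefore,
\begin{equation}\label{eq:small}
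\|x\chi_{Q\setminus E_{m,j}}\|_{m,j}\le\eps_L\|x\|_{m,j},\qquad j\in\Z.
\end{equation}
Also, $\sum_{j\in J}\chi_{E_{m,j}}\le2\eps_LM$ a.e.\ for every set $J$ of $M$ consecutive integers. Consider the levels
$$
j(m,i):=j_m(4^{-i}x)=\min\{j:\,2^j\|x\|_{m,j}>4^i\},\qquad1\le i\le M.
$$
By \eqref{eq:ratio}, $1\le j(m,i+1)-j(m,i)\le4$. So these levels are distinct and lie among $4M$ consecutive integers, whence $\sum_{i=1}^M\chi_{E_{m,j(m,i)}}\le8\eps_LM$ a.e. Consequently, the sets
$$
F_i:=\bigcup_{m\in I}\big(\Omega_m\cap E_{m,j(m,i)}\big)
$$
satisfy $\sum_{i=1}^M\chi_{F_i}\le16\eps_LM\le M/2$ a.e. Integrating against $u$, we find $i$ such that $\int_{F_i}u\le1/2$.

Let $\lambda:=4^{-i}$ and $A:=Q\setminus F_i$. For $m\in I$ we have $\chi_A\le\chi_{Q\setminus E_{m,j(m,i)}}+\chi_{Q\setminus\Omega_m}$. Using convexity, the inequality $2\lambda\le1$, and then \eqref{eq:small}, Lemma~\ref{l:modular}(iv) and \eqref{eq:off}, we get
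\begin{align*}
\Phi_m(\lambda x\chi_A)&\le\Phi_m(2\lambda x\chi_{Q\setminus E_{m,j(m,i)}})+\Phi_m(x\chi_{Q\setminus\Omega_m})\\
&\le C(2\eps_L)^r\Phi_m(\lambda x)+C(3\cdot2^{-m})^p.
\end{align*}
Summation over $m\in I$ and \eqref{eq:m0} give $\Phi_I(\lambda x\chi_A)\le\frac\eps2\Phi_I(\lambda x)+\frac\eps2c_0\le\eps\Phi_I(\lambda x)$.
\end{proof}

\begin{prop}\label{p:none}
For every choice of $(q_m)$, neither $X$ nor $X'$ contains a complemented disjoint sequence.
\end{prop}

\begin{proof}
By Lemma~\ref{l:diag}(b), it suffices to consider $X$. Suppose that $\{x_n\}$ is a normalized complemented disjoint sequence. Passing to a subsequence, we may assume that it is as in Lemma~\ref{l:blocks}. Let $P$ and $g_n$ be as in \eqref{eq:P}; then $\int|x_ng_n|\ge1$.

Fix $0<\eps<1$ and take $m_0$, $c_0$ from Proposition~\ref{p:key}. Since $\min I_n\ge n$, for each $n\ge m_0$ this proposition applies to $x_n$, $I_n$ and the density $|x_ng_n|/\int|x_ng_n|$. It gives a number $\lambda_n$ and a set $A_n$. The functions $y_n:=\lambda_n|x_n|\chi_{A_n}\sign g_n$ satisfy
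$$
|y_n|\le|x_n|,\qquad\langle y_n,g_n\rangle\ge\lambda_n/2,\qquad\Phi_{I_n}(y_n)\le\eps\,\Phi_{I_n}(\lambda_nx_n).
$$
As $c_0\le\Phi_{I_n}(\lambda_nx_n)\le1$, there is a finite set $\Gamma$ of integers $n\ge m_0$ with
$$
\frac1\eps-1\le\sum_{n\in\Gamma}\Phi_{I_n}(\lambda_nx_n)\le\frac1\eps.
$$
Then $\sum_{n\in\Gamma}\Phi_{I_n}(y_n)\le1$, and Lemma~\ref{l:blocks}(ii) shows that $\|\sum_{n\in\Gamma}y_n\|\le2$. By Lemma~\ref{l:diag}(a),
$$
\Big\|\sum_{n\in\Gamma}\lambda_nx_n\Big\|\le2\Big\|\sum_{n\in\Gamma}\langle y_n,g_n\rangle x_n\Big\|\le4\|P\|.
$$
Applying Lemma~\ref{l:blocks}(ii) again, together with \eqref{eq:normmod}, we arrive at the inequality
$$
\frac1\eps-1\le\Phi\Big(\sum_{n\in\Gamma}\lambda_nx_n\Big)\le C(4\|P\|)^s,
$$
which is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $q_m=p_m$ and apply Propositions~\ref{p:X} and~\ref{p:none}.
\end{proof}

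\section{Complemented unconditional sequences in the spaces $X(q_m)$}

We turn to properties of $X$ as a Banach space. The first of them follows from Proposition~\ref{p:none} by the usual Kadec--Pe{\l}czy\'nski argument.

\begin{theor}\label{th:l2}
Let $X=X(q_m)$ be any of the spaces of Section~4. Every normalized complemented unconditional basic sequence $\{x_n\}$ in $X$ satisfies $\inf_n\|x_n\|_1>0$ and is equivalent to the unit vector basis of $l_2$.
\end{theor}

\begin{proof}
Let $g_n$ be as in \eqref{eq:P}. If $\inf_n\|x_n\|_1=0$, then a subsequence of $\{x_n\}$ is an arbitrarily small perturbation of a disjoint sequence. The latter is then complemented (see Preliminaries), contrary to Proposition~\ref{p:none}. The same reasoning applies to $\{g_n\}$ in $X'$. So $\|x_n\|_1\ge d$ and $\|g_n\|_1\ge d$ for some $d>0$ and all $n$.

By unconditionality, the embedding $X\subset L_1$, and the inequalities of Khintchine and Minkowski, there is $c_1>0$ such that for all finite sums
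$$
\Big\|\sum a_nx_n\Big\|\ge c_1\Big\|\Big(\sum a_n^2x_n^2\Big)^{1/2}\Big\|_1\ge c_1d\Big(\sum a_n^2\Big)^{1/2}.
$$
Similarly, $\|\sum b_ng_n\|_{X'}\ge c_2(\sum b_n^2)^{1/2}$ with some $c_2>0$. For $g\in X'$ we have $P^*g=\sum\langle x_n,g\rangle g_n$, and hence $(\sum\langle x_n,g\rangle^2)^{1/2}\le c_2^{-1}\|P\|\,\|g\|_{X'}$. By duality, $\|\sum a_nx_n\|\le c_2^{-1}\|P\|(\sum a_n^2)^{1/2}$.
\end{proof}

If the exponents $q_m$ grow rapidly, then $l_2$ is excluded as well.

\begin{theor}\label{th:none}
For every $1<r<\infty$ there exists a separable reflexive $r$-convex Banach function space on $[0,1]$ which has no infinite-dimensional complemented subspace with an unconditional basis.
\end{theor}

The proof uses one more lemma, based on Riesz products. It is here that we need both mixed norms in the definition of $[\,\cdot\,]_m$.

\begin{lemma}\label{l:riesz}
Suppose that $x_n\to0$ weakly in $L_1(Q)$ and $\|x_n\|_1\ge d>0$. If $q_m=N$ is an integer, then there are indices $n_1<\dots<n_N$ and signs $\theta_i=\pm1$ such that
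$$
\Big[\sum_{i=1}^N\theta_ix_{n_i}\Big]_m\ge\frac{Nd}{16}.
$$
\end{lemma}

\begin{proof}
Let $\E_k'$ and $\E_k''$ be the operators of averaging over the dyadic intervals of length $2^{-k}$ in the first and in the second variable, respectively. We have
$$
x_n=(x_n-\E_k'x_n)+\E_k'(x_n-\E_k''x_n)+\E_k'\E_k''x_n.
$$
The operator $\E_k'\E_k''$ has finite rank, so the last term tends to zero in $L_1$ as $n\to\infty$. Hence, for each $k$ one of the inequalities $\|x_n-\E_k'x_n\|_1\ge d/3$, $\|x_n-\E_k''x_n\|_1\ge d/3$ holds for infinitely many $n$. Since $[\,\cdot\,]_m$ is symmetric in the two variables, we may assume that for infinitely many $k$ this is the first one. As $\E_k'x\to x$ in $L_1$ for every $x$, we can choose $k_1<k_2<\dots$ and $n_1<n_2<\dots$ so that
$$
\|\Delta_ix_{n_i}\|_1\ge d/4,\qquad\mbox{where}\quad\Delta_i:=\E_{k_{i+1}}'-\E_{k_i}'.
$$
Let $z_i:=\frac12\Delta_i(\sign\Delta_ix_{n_i})$. Then $|z_i|\le1$ and $\langle x_{n_i},z_i\rangle\ge d/8$, and for a.e.\ $t$ the functions $z_i(\cdot,t)$ are martingale differences. Therefore, the products
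$$
\Pi_\theta:=\prod_{i=1}^N(1+\theta_iz_i),\qquad\theta\in\{-1,1\}^N,
$$
satisfy $0\le\Pi_\theta\le2^N$ and $\|\Pi_\theta(\cdot,t)\|_1=1$. It follows that $\|\Pi_\theta(\cdot,t)\|_{N/(N-1)}\le2$, and by H\"older's inequality $\langle y,\Pi_\theta\rangle\le2\|S_my\|_1\le2[y]_m$ for every $y\in L_1(Q)$. The average of $\theta_i\Pi_\theta$ over all $\theta$ equals $z_i$. Thus, the average of $\langle\sum_i\theta_ix_{n_i},\Pi_\theta\rangle$ is at least $Nd/8$, and some $\theta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:none}]
Take any $s>r$. Since in Section~4 each $q_m$ may be selected after $w_m$, we can arrange that the $q_m$ are integers and
$$
\sqrt{q_m}\ge m2^{m+1}/w_m,\qquad m\in\N.
$$
By Proposition~\ref{p:X}, the space $X=X(q_m)$ is separable, reflexive and $r$-convex. Assume that it contains a normalized complemented unconditional basic sequence $\{x_n\}$. By Theorem~\ref{th:l2}, there are $d>0$ and $K>0$ such that $\|x_n\|_1\ge d$ and $\|\sum a_nx_n\|\le K(\sum a_n^2)^{1/2}$. In particular, $x_n\to0$ weakly in $X$, and hence in $L_1(Q)$. From Lemma~\ref{l:riesz} and \eqref{eq:embed} we obtain, for every $m$,
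$$
K\sqrt{q_m}\ge\frac{w_m}{2^{m+1}}\cdot\frac{q_md}{16}\ge\frac{md}{16}\sqrt{q_m}.
$$
This is impossible for large $m$.
\end{proof}

The property in Theorem~\ref{th:none} is an isomorphic invariant, and by reflexivity it passes to the dual space. Taking $r=2$ and recalling that the dual of a $2$-convex lattice is $2$-concave, and so has cotype $2$, we get

\begin{cor}\label{c:cotype}
There is a separable reflexive Banach lattice of cotype $2$ which has no infinite-dimensional complemented subspace with an unconditional basis. In particular, no Banach lattice linearly isomorphic to it contains a complemented disjoint sequence.
\end{cor}

\begin{rem}\label{rem:sharp}
Theorems~\ref{th:main} and~\ref{th:none} cannot be merged into one example. Indeed, a superreflexive Banach function space $Y$ on $[0,1]$ and its dual are both $\rho$-convex for some $1<\rho\le2$ \cite[Section~1.f]{LT2}. Their $\rho$-concavifications are normable and order continuous, so they embed into $L_1(w)$ for some weight $w>0$. On a set $A$ of positive measure where $w$ is bounded away from zero we thus have $L_{\rho/(\rho-1)}(A)\subset\chi_AY\subset L_\rho(A)$. By Khintchine's inequality, a Rademacher system on $A$ spans a complemented copy of $l_2$ in $Y$. On the other side, a separable lattice with the property of Theorem~\ref{th:none} has to be reflexive (see Introduction).
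\end{rem}

Our construction gives no information on the equivalence of different disjoint sequences. We do not know whether a reflexive lattice without complemented disjoint sequences can be disjointly homogeneous, that is, such that any two normalized disjoint sequences in it have equivalent subsequences.

\end{document}
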